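# The near-isometric duality of $H^1$ and $H^4$ from the inequality $X+4/X\ge 4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kovalev and Yang proved that, on polynomials of degree one, the dual of the $H^1$ norm lies between $1$ and $1.01$ times the $H^4$ norm. Brevig, Ortega-Cerdà and Seip found the sharp constant. Both proofs use computer algebra. We give a short calculus proof that yields both bounds at once, with the sharp constant. It works unchanged for all exponents $p,q\ge1$ with $pq=4$, which answers a question of Brevig, Ortega-Cerdà and Seip.

## 1. Introduction

All integrals are taken over the unit circle, $z=e^{i\theta}$, with respect to $d\theta/2\pi$. For $1\le p<\infty$, define the Hardy norm on $\mathbb C^2$ and its dual by
$$
\|(a,b)\|_p=\Big(\int|a+bz|^p\Big)^{1/p},\qquad
\|\xi\|_p^*=\sup_{\eta\ne0}\frac{|\xi_1\bar\eta_1+\xi_2\bar\eta_2|}{\|\eta\|_p}.
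$$

### Known results

The near-isometric duality theorem of Kovalev and Yang [1, Theorems 1.2 and 3.1] states that
$$
\|\xi\|_4\le\|\xi\|_1^*\le1.01\,\|\xi\|_4\qquad(\xi\in\mathbb C^2),\tag{1}
$$
and that the same holds with the exponents $1$ and $4$ interchanged. They prove the two bounds separately. The upper bound rests on a theorem of Barnard, Pearce and Richards [2] about Ramanujan's approximation to the perimeter of an ellipse. The lower bound uses a modified Taylor polynomial, a specially chosen test vector, and the computer expansion of a polynomial of degree 32.

Brevig, Ortega-Cerdà and Seip [3, Theorem 3] replaced $1.01$ by the sharp constant $\pi/(2\sqrt[4]6)$. Their proof inserts an auxiliary polynomial of degree 8 and proves a monotonicity lemma for its ratio to the $H^1$ norm. It then checks by computer the signs of the coefficients of two polynomials, of degrees 46 and 48. They close by asking whether the corresponding sharp inequalities hold for the exponents $p$ and $4/p$ when $1<p<2$.

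These are the two proofs of (1) that I know of, and they are the two cited in Kovalev's 2026 account [4, §6].

### What is new

**Theorem.** *Let $p,q\ge1$ and $pq=4$. Then*
$$
R(s)=\frac{\|(1,s)\|_p^*}{\|(1,s)\|_q}
$$
*is nondecreasing on $[0,1]$. Moreover, for every nonzero $\xi\in\mathbb C^2$,*
$$
1\le\frac{\|\xi\|_p^*}{\|\xi\|_q}\le\frac{2}{\|(1,1)\|_p\,\|(1,1)\|_q}.\tag{2}
$$
*The two bounds are attained at $(1,0)$ and $(1,1)$, respectively.*

To recover the results of [1] and [3], take $(p,q)=(1,4)$ or $(4,1)$. We have
$$
\|(1,1)\|_1=\int2|\cos(\theta/2)|=\frac4\pi,\qquad
\|(1,1)\|_4^4=\int|1+2z+z^2|^2=6.
$$
So the upper bound in (2) is $\pi/(2\sqrt[4]6)=1.0036\ldots<1.01$.

The main contribution is the proof. The duality map of $\|\cdot\|_p$ satisfies a first-order differential equation. We multiply the equations for $p$ and $q$ and apply $X+4/X\ge4$. The argument needs no approximation of the norms, no estimate for elliptic integrals, no machine computation, and no result from the cited papers. To my knowledge, the monotonicity of $R$ and the affirmative answer (2) to the question in [3] are also new.

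Some ingredients are standard. The Parseval expansion below is used in both [1] and [3]. The extremal function in Hölder's inequality is used in [3], where the duality map for the exponent 4 is computed. Equation (5) is a Riccati form of Gauss's hypergeometric equation, and we derive it directly.

## 2. The duality map

Write $N_p(t)=\|(1,t)\|_p$. The following lemma describes the number $s$ for which the functional $(1,s)$ attains its norm at the vector $(1,t)$.

**Lemma.** *Let $1\le p<\infty$. There is a continuous nondecreasing map $J_p\colon[0,1]\to[0,1]$ that fixes $0$ and $1$, maps $(0,1)$ smoothly into itself, and is such that $s=J_p(t)$ satisfies*
$$
\|(1,s)\|_p^*=\frac{1+st}{N_p(t)}\qquad(0\le t\le1),\tag{3}
$$
$$
\frac{N_p'(t)}{N_p(t)}=\frac{s}{1+st}\qquad(0<t<1),\tag{4}
$$
$$
J_p'(t)=p\,\frac{1-s^2}{1-t^2}-\frac st\qquad(0<t<1).\tag{5}
$$

*Proof.* Put $\rho=|1+tz|$ and $g=\rho^{p-2}(1+tz)$, and let
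$$
u(t)=\int g=\int\rho^{p-2}(1+t\cos\theta),\qquad
v(t)=\int\bar zg=\int\rho^{p-2}(t+\cos\theta).
$$
These functions are smooth on $[0,1)$. They are continuous on $[0,1]$ by bounded convergence, since $|g|\le2^{p-1}$. Clearly $u>0$, and we define $J_p=v/u$.

Let $M=N_p^p=\int\rho^p$. For $0\le t<1$ we have
$$
M=u+tv,\qquad M'=pv,\qquad
M=\sum_{n\ge0}c_nt^{2n},\quad\text{where } c_n=\binom{p/2}{n}^2.\tag{6}
$$
The first two identities follow from $\rho^2=1+2t\cos\theta+t^2$. The third is Parseval's identity for $(1+tz)^{p/2}$.

By (6), $v(0)=0$ and $v>0$ on $(0,1)$. Since $(1+t\cos\theta)-(t+\cos\theta)=(1-t)(1-\cos\theta)$, we have $v<u$ on $[0,1)$ and $v(1)=u(1)$. Thus $J_p$ fixes $0$ and $1$ and maps $(0,1)$ into itself.

*Proof of (3).* For $a,b\in\mathbb C$, Hölder's inequality gives
$$
u\,|a+bs|=\Big|\int(a+bz)\bar g\Big|\le\|(a,b)\|_p\,N_p(t)^{p-1},
$$
with equality at $(a,b)=(1,t)$. So the supremum defining $\|(1,s)\|_p^*$ is attained at $(1,t)$.

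*Proof of (4) and monotonicity.* By (6), $N_p'/N_p=M'/(pM)=v/(u+tv)$, which is (4). Differentiating $N_p'=N_p\,s/(1+st)$ gives $N_p''=N_p\,s'/(1+st)^2$. The function $N_p$ is convex by the triangle inequality, so $s'\ge0$.

*Proof of (5).* By (6),
$$
pu=\sum(p-2n)c_nt^{2n},\qquad pv=\sum2nc_nt^{2n-1}.
$$
Hence the recurrence $4(n+1)^2c_{n+1}=(p-2n)^2c_n$ says exactly that $v'+v/t=pu-tu'$. Together with $(u+tv)'=pv$, this gives
$$
v'+tu'=pu-\frac vt,\qquad u'+tv'=(p-1)v.
$$
Multiply the first equation by $u+tv$ and the second by $v+tu$, and subtract:
$$
(1-t^2)(uv'-vu')=p(u^2-v^2)-(1-t^2)\frac{uv}{t}.
$$
Dividing by $(1-t^2)u^2$ gives (5). ∎

## 3. Proof of the theorem

For $t\in[0,1]$, put $s=J_p(t)$ and $\tau=J_q(s)$. We regard both as functions of $t$.

**Step 1: $\tau\le t$.** Consider a point $t\in(0,1)$ at which $\tau\ge t$, and set
$$
X=p\,\frac{t(1-s^2)}{s(1-t^2)}>0.
$$
Apply (5) to each of the two exponents. Since $\tau\ge t$ and $pq=4$, we get
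$$
J_p'(t)=\frac st\,(X-1),
$$
$$
J_q'(s)=q\,\frac{1-\tau^2}{1-s^2}-\frac\tau s
\le q\,\frac{1-t^2}{1-s^2}-\frac ts
=\frac ts\Big(\frac4X-1\Big).
$$
Because $J_p'(t)\ge0$, we may multiply these to obtain
$$
\tau'=J_p'(t)\,J_q'(s)\le(X-1)\Big(\frac4X-1\Big)=5-\Big(X+\frac4X\Big)\le1.\tag{7}
$$

Thus the continuous function $\tau-t$ vanishes at $0$ and at $1$, and has nonpositive derivative wherever it is positive. If it were positive at some $t_1$, the mean value theorem, applied between its last zero before $t_1$ and $t_1$, would give a contradiction. Hence $\tau\le t$ on $[0,1]$.

**Step 2: $R$ is nondecreasing.** By (3),
$$
R(s)=\frac{1+st}{N_p(t)\,N_q(s)}.\tag{8}
$$
For $0<t<1$, apply (4) to both exponents and use Step 1:
$$
\frac{d}{dt}\log R(s)
=\frac{s+ts'}{1+st}-\frac{s}{1+st}-\frac{\tau s'}{1+s\tau}
=\frac{s'\,(t-\tau)}{(1+st)(1+s\tau)}\ge0.\tag{9}
$$
Since $R$ is continuous and $J_p$ is a continuous nondecreasing map of $[0,1]$ onto itself, $R$ is nondecreasing on $[0,1]$. Taking $t=0$ and $t=1$ in (8) gives
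$$
R(0)=1,\qquad R(1)=\frac{2}{N_p(1)N_q(1)}.
$$

Finally, the Hardy norms are unchanged if we swap the coordinates or multiply either one by a unimodular constant. These operations are unitary, so they also preserve the dual norms. Together with scaling, they take any nonzero $\xi$ to a vector $(1,s)$ with $0\le s\le1$. This proves (2). ∎

## 4. Complements

The proof of (1) and (2) is complete. This section records some by-products and the application that motivated [1].

### Cases of equality

If $p\ne2$, then $R$ is strictly increasing. Hence the lower bound in (2) is attained only when $\xi_1\xi_2=0$, and the upper bound only when $|\xi_1|=|\xi_2|$.

To see this, suppose that $R$ is constant on an interval. By (6), $s$ and $\tau$ are real-analytic on $(0,1)$. Since $s$ is not constant, (9) forces $\tau\equiv t$. Then (7) forces $X\equiv2$, so $s'=s/t$. As $s(1)=1$, we get $s\equiv t$, and the definition of $X$ gives $p=2$.

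### The exponent $4/p$ is optimal

As observed in [3], the lower bound in (2) fails when $q>4/p$. Indeed, (8) holds for all $p,q\ge1$, and (6) gives $N_p(t)=1+pt^2/4+O(t^4)$ and $s=pt/2+O(t^3)$. Therefore
$$
R(s)=1+\frac{p(4-pq)}{16}\,t^2+O(t^4),
$$
which is less than $1$ for small $t>0$ if $pq>4$.

The same relation between exponents governs the contractivity of the Riesz projection; see Marzo and Seip [5] and Fu and Li [6]. The recent preprint [7], whose full text I have not consulted, concerns a related contractivity problem for the Poisson operator.

### The question of Brevig, Ortega-Cerdà and Seip

The question in [3] is phrased in terms of the norm of $\xi_1z_1+\xi_2z_2$ as a functional on $H^p(\mathbb T^2)$. As explained in [3, §2], this norm equals $\|\xi\|_p^*$, because
$$
f\mapsto\int f(e^{i\theta}z_1,e^{i\theta}z_2)\,e^{-i\theta}
$$
is a contractive projection onto the linear functions that preserves the value of the functional. The upper bound proposed there is the value of the ratio at $\xi=(1,1)$. So their question is exactly (2) for $1<p<2$.

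### Harmonic maps

Kovalev and Yang [1, Theorems 1.1 and 4.1] also showed that $(\alpha,\beta)=(\partial f(0),\bar\partial f(0))$ for some harmonic self-map $f$ of the unit disk $\mathbb D$ if and only if $\|(\alpha,\beta)\|_1^*\le1$, and that one may require $f(0)=0$. For completeness, here is the standard duality argument.

Note that $\int|az+b\bar z|=\|(a,b)\|_1$. If such an $f$ exists, then for $0<r<1$,
$$
r\,|\alpha\bar a+\beta\bar b|=\Big|\int f(rz)\,\overline{(az+b\bar z)}\Big|\le\|(a,b)\|_1.
$$
Letting $r\to1$ gives $\|(\alpha,\beta)\|_1^*\le1$.

Conversely, suppose that $\|(\alpha,\beta)\|_1^*\le1$. By the Hahn–Banach theorem, the functional $az+b\bar z\mapsto a\bar\alpha+b\bar\beta$ extends to $L^1$ with norm at most $1$. So there is a function $\phi$ on the circle with $|\phi|\le1$, $\hat\phi(1)=\alpha$ and $\hat\phi(-1)=\beta$. The Poisson integral $f$ of $(\phi(z)-\phi(-z))/2$ has the required derivatives and satisfies $f(0)=0$ and $|f|\le1$. By the maximum principle, $|f|<1$ in $\mathbb D$.

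Now put $Q=\|(\alpha,\beta)\|_4^4=|\alpha|^4+4|\alpha\beta|^2+|\beta|^4$. By the theorem, $Q\le1$ is necessary and $Q\le96/\pi^4$ is sufficient for such a map to exist, and both constants are sharp. These are the conditions found in [1] and [3], respectively.
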